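\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{proposition}{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\lieg{\mathfrak{g}}
\newcommand\lieh{\mathfrak{h}}
\newcommand\liek{\mathfrak{k}}
\newcommand\liep{\mathfrak{p}}
\newcommand\liea{\mathfrak{a}}
\newcommand\liem{\mathfrak{m}}
\newcommand\lieu{\mathfrak{u}}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\syp{\mathfrak{sp}}
\newcommand\spin{\mathfrak{spin}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}

\begin{document}
\title{Integrable Systems in Homogeneous Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that generic curves in a Riemannian homogeneous space of a reductive group, for instance in any compact Riemannian homogeneous space, have the same local geometry as generic curves in a symmetric space of the same dimension \(n\). The two are related by an invertible differential substitution which commutes with the group and with reparametrizations. It follows that every such space, symmetric or not, carries near a generic curve an infinite hierarchy of commuting invariant curve flows. The hierarchy is Hamiltonian, has a Lax pair and is dispersive in all \(n-1\) curvatures. For the sphere it is the vector modified Korteweg--de Vries hierarchy. The substitution is a nonlinear form of projective duality. For parametrized curves and a compact simple group we show, leaving three groups aside, that the geometry depends only on the dimension of the space.
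\end{abstract}

\section{Introduction}
Geometers of the 19th century knew that the curves of one space can sometimes be exchanged for those of another space with the same group. The model is projective duality, which replaces a curve by its osculating hyperplanes.

The link between curves and solitons goes back to Hasimoto \cite{Has72}, who turned the vortex filament flow into the nonlinear Schr\"odinger equation. It was carried to spheres and to higher dimensions in \cite{DS94,LP00,MSW02}. Sanders and Wang \cite{SW03} treated curves in an \(n\)-dimensional space of constant curvature. From the structure equations in the natural frame they obtained a hereditary operator and a Lax pair for the vector modified Korteweg--de Vries equation
\[
q_t=q_{sss}+\tfrac32\|q\|^2q_s \qquad \mbox{(vmKdV)}.
\]
For other geometries they proposed to look for a symmetric extension of the isotropy algebra. They left open whether there is a theory that guarantees an integrable system.

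Since then integrable curve flows have been found geometry by geometry, for example in the conformal and pseudoconformal spheres \cite{SW06,CI21}. Terng and Thorbergsson \cite{TT01} had already constructed them on adjoint orbits and on isotropy orbits of symmetric spaces. Anco \cite{Anc08} constructed them in Riemannian symmetric spaces, for curves whose tangent stays in one orbit of the isotropy group. For an arbitrary \(G/H\) with \(G\) semisimple, Mar\'\i\ Beffa \cite{Mar10} defined a Poisson bracket on the differential invariants and proved that its Hamiltonian equations come from curve flows, see also \cite{MO10}. This does not produce commuting Hamiltonians. In the known examples they come from a grading or a semisimple element of a Lie algebra, adapted to the isotropy group, and most homogeneous spaces offer nothing of the kind. We know of no earlier hierarchy even for the Berger space \(SO(5)/SO(3)\).

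Our aim is to settle the question for every Riemannian homogeneous space \(M=G/H\) with \(G\) reductive. We show that a symmetric space is always present, provided one looks for it among the curves of \(M\) rather than among its points.

The first ingredient is a class of invertible differential substitutions which preserve no jet space of finite order. They rest on a symmetry in the order of contact of two curves. This symmetry underlies projective duality, and in the absence of a group it is the \emph{wave method} of Tryhuk and Chrastinov\'a \cite{TC09,CT15}. We develop an equivariant form of it between spaces of different dimensions, make it independent of the parametrization, and prove that it is nondegenerate.

The second ingredient is Dynkin's classification of maximal subalgebras. Apart from two actions on spheres, a maximal subalgebra is either symmetric or so small that the duality applies.

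The third ingredient is a hierarchy for \emph{generic} curves in a symmetric space. In higher rank the tangent of such a curve moves from one isotropy orbit to another, so the hierarchies of \cite{AF87,TT01,Anc08} have to be extended. The additional curvatures turn out to satisfy vmKdV equations of their own.

The plan is as follows. In section \ref{secFrames} we define equivalence of curve geometries and use a moving frame to split fibrations. In section \ref{secDuality} we construct the duality. In section \ref{secSymmetric} we prove the main result,
\[
M\approx S,\qquad S \mbox{ symmetric},\quad \dim S=\dim M ,
\]
and classify the geometries of parametrized curves for compact simple groups. In section \ref{secLax} we construct the Lax pair and the hierarchy. Three technical propositions are proved in the appendices.

The results are local. They hold near a generic jet of a curve and depend on choices. The arclength and the Poisson brackets that we obtain on \(M\) are pulled back from \(S\), and we do not claim that they are the Riemannian arclength of \(M\) or the bracket of \cite{Mar10} for \(G/H\). The duality holds for any Lie algebra, but the main theorem does not cover nonreductive groups or noncompact isotropy.

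\section{Moving frames and equivalence}\label{secFrames}
Manifolds are connected, and all manifolds and maps are real analytic. We write \(J^r(M)\) for the \(r\)-jets of curves \(\gamma(s)\) in \(M\), and \(J^\infty(M)\) for their inverse limit. Jets of analytic curves are dense in \(J^\infty(M)\). The total derivative is denoted by \(D\) or by a prime.

A \emph{differential substitution} from \(M\) to \(M'\) is a rule
\[
\gamma\mapsto \Phi(\gamma,\gamma',\dots,\gamma^{(r)})\in M' .
\]
By differentiation it gives a continuous map from an open subset of \(J^\infty(M)\) to \(J^\infty(M')\). We call it \emph{invertible} if this map is a homeomorphism onto an open set and the inverse again comes from a differential substitution.

Let a Lie algebra \(\lieg\) act on \(M\) and \(M'\). An \emph{equivalence} is an invertible differential substitution which intertwines the two actions. An equivalence or a flow is \emph{geometric} if it commutes with reparametrizations close to the identity. We write
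\[
M\sim M'
\]
if the domains of equivalences cover a dense subset of \(J^\infty(M)\) and their images cover a dense subset of \(J^\infty(M')\). We write \(M\approx M'\) if this holds for geometric equivalences. Both relations are transitive, are compatible with products, and hold for equivariant coverings. Unless stated otherwise, \(\lieg\) acts trivially on a factor \(\R^k\).

A flow \(\gamma_t=V(\gamma,\gamma',\dots)\) is the same thing as a derivation of the differential functions which commutes with \(D\). An equivalence therefore gives a bijection between the invariant flows on its domain and those on its image. It preserves commutators, conservation laws and zero curvature representations, and it transports Poisson brackets of functionals.

Our first equivalence is a standard use of the equivariant moving frame \cite{FO99}.

\begin{lemma}\label{LemFrame}
Let \(G_1\times G_2\) act on \(M\), and let \(\pi:M\to X\) be an equivariant fibration with connected fibre \(F=\pi^{-1}(o)\). Suppose that \(G_2\) acts trivially on \(X\), and that \(G_1\) acts on \(X\) transitively, almost effectively and by isometries. Then \(M\approx X\times F\), where \(\lieg_1\) acts only on \(X\) and \(\lieg_2\) acts only on \(F\).
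\end{lemma}
\begin{proof}
Let \(m=\dim X\). For a dense set of jets in \(X\), the unit tangent and its first \(m-1\) covariant derivatives are independent. Let \(\Omega\) be the manifold of \(m\)-jets of unit speed curves with this property. A Killing field whose prolongation vanishes at a point of \(\Omega\) fixes a point and a basis of its tangent space, and so is zero. Hence \(G_1\) acts locally freely on \(\Omega\).

Write a given element of \(\Omega\) as \(g_0\omega_0\), with \(\omega_0\) a jet at \(o\). Choose a local cross-section \(\Sigma\) to the orbits which passes through \(\omega_0\) and consists of jets at \(o\). Near \(g_0\omega_0\) put \(\rho(g\omega)=g\), for \(\omega\in\Sigma\) and \(g\) near \(g_0\). For a curve \(y\) of arbitrary speed, define \(\rho(y)\) by passing to arclength. Then \(\rho(y)o=y\), the frame \(\rho\) is equivariant, and
\[
\gamma\mapsto\bigl(\pi\gamma,\ \rho(\pi\gamma)^{-1}\gamma\bigr)
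\]
is a geometric equivalence with inverse \((y,z)\mapsto\rho(y)z\).
\end{proof}

\section{A duality for curves}\label{secDuality}
Lemma \ref{LemFrame} is of no use when the isotropy algebra is maximal, since there is then no fibration. To see what can replace it, take a curve \(x(s)\) in \(\R^3\), a curve \(y(s)\) in \(S^2\), and put
\[
\eta_0=\langle x,y\rangle,\qquad \eta_1=\langle x',y\rangle,\qquad \eta_2=\langle x'',y\rangle .
\]
These expressions contain no derivative of \(y\). They can be rewritten so as to contain no derivative of \(x\):
\[
\langle x,y\rangle=\eta_0,\qquad \langle x,y'\rangle=\eta_0'-\eta_1,\qquad
\langle x,y''\rangle=\eta_0''-2\eta_1'+\eta_2 .
\]
The equation \(\eta=(c,0,0)\) can thus be solved without integration both for \((y,c)\) and for \(x\). This is the correspondence between a space curve and its osculating planes.

Now let \(\lieg\) act on \(X\) and \(Y\). We call a function \(I\) on \(X\times Y\) \emph{effective} if for each \(x\) the covectors \(d_xI(x,y)\), \(y\in Y\), span \(T_x^*X\), and for each \(y\) the covectors \(d_yI(x,y)\), \(x\in X\), span \(T_y^*Y\).

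\begin{theorem}\label{ThDuality}
Let \(d=\dim X>e=\dim Y\), and let \(I\) be an effective \(\lieg\)-invariant function on \(X\times Y\).
\begin{enumerate}
\item[(a)] Then \(X\sim Y\times\R^{d-e}\).
\item[(b)] If \(d\geq3\) and there is a second invariant function \(J\) with \(d_xI\wedge d_xJ\not\equiv0\), then \(X\approx Y\times\R^{d-e}\).
\end{enumerate}
\end{theorem}
\begin{proof}
For a function \(\psi(\sigma,\tau)\) the conditions
\begin{equation}\label{wave}
\partial_\sigma^j\psi|_{\sigma=\tau}=0\quad(0\leq j<m)
\qquad\mbox{and}\qquad
\partial_\tau^j\psi|_{\sigma=\tau}=0\quad(0\leq j<m)
\end{equation}
are equivalent, since both say that \((\sigma-\tau)^m\) divides \(\psi\).

To a pair of curves \((x,y)\) we attach a curve \(\eta\) in \(\R^d\). Write \(I(\sigma,\tau)\) for \(I(x(\sigma),y(\tau))\), and likewise for \(J\). In case (a) put
\[
\eta=(\eta_0,\dots,\eta_{d-1}),\qquad \eta_j=\partial_\sigma^jI|_{\sigma=\tau}.
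\]
In case (b) assume \(\partial_\sigma I\neq0\), use \(I\) as the parameter, and put
\[
\eta=(u,\eta_0,\dots,\eta_{d-2}),\qquad u=I|_{\sigma=\tau},\qquad
\eta_j=\Bigl(\frac1{\partial_\sigma I}\,\partial_\sigma\Bigr)^jJ\Big|_{\sigma=\tau}.
\]
In both cases \(\eta=\eta(x,x',\dots;y)\) is \(\lieg\)-invariant and contains no derivative of \(y\). In case (b) it does not depend on the parametrization.

We first recover \(x\) from \(y\) and \(\eta\). By (\ref{wave}), in case (a) the definition of \(\eta\) is equivalent to
\begin{equation}\label{inva}
\partial_\tau^j\Bigl(I(\sigma,\tau)-\sum_{i<d}\eta_i(\tau)\frac{(\sigma-\tau)^i}{i!}\Bigr)\Big|_{\sigma=\tau}=0,\qquad 0\leq j\leq d-1 .
\end{equation}
In case (b) let \(P_\tau(v)=\sum_{i\leq d-2}\eta_i(\tau)(v-u(\tau))^i/i!\). The definition says that \(P_\tau\) is the Taylor polynomial of \(J\) as a function of \(I\). By (\ref{wave}) it is equivalent to
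\begin{equation}\label{invb}
I(\tau,\tau)=u(\tau),\qquad
\partial_\tau^j\bigl(J(\sigma,\tau)-P_\tau(I(\sigma,\tau))\bigr)\big|_{\sigma=\tau}=0,\quad 0\leq j\leq d-2 .
\end{equation}
Each of (\ref{inva}) and (\ref{invb}) is a system of \(d\) equations which involves the jets of \(y\) and \(\eta\), but only the \emph{point} \(x\). Put
\[
\nu(\tau)=d_xI(x(0),y(\tau)),\qquad \beta(\tau)=d_xJ(x(0),y(\tau)),
\]
\[
\mu(\tau)=\frac{dP_\tau}{dv}(I(0,\tau)),\qquad \alpha=\beta-\mu\nu .
\]
At \(\tau=0\) the Jacobians of the two systems with respect to \(x\) are
\begin{equation}\label{Delta}
\Delta=\det(\nu,\nu',\dots,\nu^{(d-1)})\quad\mbox{and}\quad
\Delta=\det(\nu,\alpha,\alpha',\dots,\alpha^{(d-2)}),
\end{equation}
respectively. We prove in Proposition \ref{PropGeneric} of Appendix \ref{AppGeneric} that on a dense open subset of \(J^\infty(X\times Y)\) the curve \(\eta\) is defined and
\begin{enumerate}
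\item[(i)] \(\Delta\neq0\);
\item[(ii)] the vectors \(\partial\eta/\partial y_1,\dots,\partial\eta/\partial y_e,\ \eta'\) are linearly independent.
\end{enumerate}
Fix analytic curves \((\bar x,\bar y)\) whose jet at \(0\) lies in this set, and let \(\bar\eta\) be the attached curve. By (i) and the implicit function theorem there is a differential substitution \(\chi\) such that, near these jets,
\begin{equation}\label{chi}
\eta=\eta(x,x',\dots;y)\quad\Longleftrightarrow\quad x=\chi[y,\eta].
\end{equation}

Next let \(\bar c(s)\) be any immersed analytic curve in \(\R^{d-e}\). By (ii) there is an embedding \(\varphi\) of a neighbourhood of \(\bar c(0)\) in \(\R^d\) such that \(\varphi(\bar c(s))=\bar\eta(s)\) and the image of \(\varphi\) is transversal to the span of the \(\partial\eta/\partial y_i\). Consider the equation
\begin{equation}\label{dual}
\eta(x,x',\dots;y)=\varphi(c).
\end{equation}
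Its Jacobian with respect to the point \((y,c)\) is invertible, so it defines \((y,c)\) by a differential substitution in \(x\). By (\ref{chi}) it also defines \(x=\chi[y,\varphi(c)]\) by a differential substitution in \((y,c)\). The two substitutions exchange \(\bar x\) and \((\bar y,\bar c)\). Each gives the unique nearby solution of (\ref{dual}), so they are inverse to each other on neighbourhoods of these jets.

Equation (\ref{dual}) is \(\lieg\)-invariant, and in case (b) it is invariant under reparametrization. By uniqueness the same is true of the substitutions. Finally, the jets of the admissible \(\bar x\) are dense, and so are those of the admissible \((\bar y,\bar c)\).
\end{proof}

The hypothesis of the theorem is easiest to verify just where Lemma \ref{LemFrame} fails.

\begin{corollary}\label{CorMax}
Let \(G\) be compact and connected. Let \(H\) and \(K\) be closed connected subgroups whose Lie algebras are maximal in \(\lieg\), and let \(k=\dim K-\dim H>0\). If \(H\) is not transitive on \(G/K\), then \(G/H\sim G/K\times\R^k\). If all its orbits have codimension at least two, then \(G/H\approx G/K\times\R^k\).
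\end{corollary}
\begin{proof}
The \(H\)-invariant representative functions on \(Y=G/K\) are analytic, and they are \(C^1\)-dense among the smooth \(H\)-invariant functions. So there is a nonconstant one, \(f\), and under the second hypothesis another one, \(\tilde f\), with \(df\wedge d\tilde f\not\equiv0\). Put \(I(gH,y)=f(g^{-1}y)\) and \(J(gH,y)=\tilde f(g^{-1}y)\).

The elements of \(\lieg\) which annihilate \(f\) form a proper subalgebra containing \(\lieh\), hence equal to \(\lieh\). This says that the covectors \(d_xI(H,y)\) span the cotangent space of \(G/H\). Exchanging \(H\) and \(K\), we see that \(I\) is effective. By invariance \(d_xI(\xi x)=-d_yI(\xi y)\) for \(\xi\in\lieg\), and the same holds for \(J\). Hence \(d_xI\wedge d_xJ\neq0\) wherever \(d_yI\wedge d_yJ\neq0\). In that case \(\dim Y\geq2\), so \(\dim G/H\geq3\).
\end{proof}

\section{Reduction to symmetric spaces}\label{secSymmetric}
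By a \emph{symmetric space} \(S=U/K\) we mean a product of irreducible Riemannian symmetric spaces and a Euclidean space. Here \(U\) is the product of the connected isometry groups of the irreducible factors and the translation group of the Euclidean factor.

\begin{theorem}\label{ThMain}
Let a connected Lie group \(G\) with reductive Lie algebra act transitively by isometries on a Riemannian manifold \(M\). Then there are a symmetric space \(S=U/K\) of the same dimension and a homomorphism \(\lieg\to\lieu\) such that
\[
M\approx S .
\]
\end{theorem}
\begin{proof}
We start with the case where \(G\) is compact and simple and \(\lieh\) is maximal. Let \(N\) be the number of positive roots of \(\lieg\). By Proposition \ref{PropDynkin} of Appendix \ref{AppDynkin} there are three possibilities. If \(\lieh\) is a symmetric subalgebra, there is nothing to prove. If \(M\) is covered by \(G_2/SU(3)=S^6\) or \(Spin(7)/G_2=S^7\), we take this sphere for \(S\). Otherwise \(\dim\lieh<N\).

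In the last case let \(Y\) be the symmetric space of \(G\) whose rank equals the rank \(l\) of \(G\). Its isotropy algebra is maximal and has dimension \(N\), and \(\dim Y=N+l\). The orbits of \(H\) in \(Y\) have codimension at least \(l+1\geq2\). Corollary \ref{CorMax} gives
\begin{equation}\label{split}
M\approx Y\times\R^{N-\dim\lieh}.
\end{equation}

The general case follows by induction on \(\dim M\). We may replace \(G\) by the closure of its image in the isometry group. The derived algebra of the image does not change under closure, so the Lie algebra is still reductive. Now \(M=G/H\), with \(H\) compact and \(\lieh\) containing no nonzero ideal of \(\lieg\). Passing to a finite covering we take \(H\) connected. If \(\lieg\) is abelian, then \(M\) is covered by a Euclidean space on which \(\lieg\) acts by translations.

Otherwise we choose an ideal \(\lieg_1\) of \(\lieg\), and a subalgebra \(\liek_1\subset\lieg_1\) containing the projection of \(\lieh\), as follows.
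\begin{enumerate}
\item If \(\lieg\) has a noncompact simple ideal \(\lieg_1\), let \(\liek_1\) be the Lie algebra of a maximal compact subgroup of its adjoint group which contains the image of \(H\).
\item If \(\lieg\) has a compact simple ideal \(\lieg_1\) onto which \(\lieh\) does not project surjectively, let \(\liek_1\) be a maximal subalgebra of \(\lieg_1\) containing the projection.
\item In the remaining case \(\lieh\) projects onto every simple ideal. Take one of them, \(\lieg'\). Some simple ideal of \(\lieh\) maps isomorphically onto \(\lieg'\). It is not equal to \(\lieg'\), so it maps nontrivially, and then isomorphically, to a second simple ideal \(\lieg''\). The complementary ideal of \(\lieh\) commutes with it and so maps to zero in both. We take \(\lieg_1=\lieg'\oplus\lieg''\) and let \(\liek_1\) be the projection of \(\lieh\), which is the graph of an isomorphism.
\end{enumerate}
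Write \(\lieg=\lieg_1\oplus\lieg_2\). In each case \(\liek_1\) generates a compact subgroup of the adjoint group of \(\lieg_1\). Hence the connected subgroup \(Q\subset G\) with Lie algebra \(\liek_1\oplus\lieg_2\) is closed, and it contains \(H\). Lemma \ref{LemFrame} gives
\[
M\approx X\times F,\qquad X=G/Q,\quad F=Q/H .
\]
In cases 1 and 3 the space \(X\) is covered by a symmetric space. In case 2 it is equivalent to one by the first part of the proof. The fibre \(F\) has smaller dimension than \(M\), and \(Q\) acts on it transitively by isometries with reductive Lie algebra. By induction \(F\) is equivalent to a symmetric space with respect to \(\liek_1\oplus\lieg_2\), and therefore with respect to \(\lieg_2\). We take the product of the two symmetric spaces.
\end{proof}

\begin{Remark}
For the Berger space, (\ref{split}) reads
\[
SO(5)/SO(3)\approx \bigl(SO(5)/SO(3)\times SO(2)\bigr)\times\R ,
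\]
although the space on the left is isotropy irreducible. The space \(S\) is not unique and is often a space form. For instance, the irreducible subgroup \(SO(3)\subset SO(9)\) is maximal. Corollary \ref{CorMax} and polar coordinates give \(SO(9)/SO(3)\approx S^8\times\R^{25}\approx S^{33}\). The vmKdV equation and the hereditary operator of \cite{SW03} therefore live on the curves of \(SO(9)/SO(3)\).
\end{Remark}

If the parametrization is kept, one invariant function is enough, and the symmetric spaces of a given group can also be compared with each other.

\begin{theorem}\label{ThClass}
Let \(G\) be a compact connected simple group, not locally isomorphic to \(SO(6)\), \(SO(7)\) or \(SU(6)\). Let \(M\) and \(M'\) be homogeneous spaces of \(G\) of the same dimension. Then \(M\sim M'\), after one of the actions is composed with a suitable automorphism of \(\lieg\).
\end{theorem}
\begin{proof}
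Let \(Y\) be a homogeneous space of \(G\) of least positive dimension. It is unique up to coverings and automorphisms \cite{Dyn52a,Dyn52b,Man66}. It is \(S^{m-1}\) for \(\so(m)\) with \(m\geq5\), it is \(\C P^{m-1}\) for \(\su(m)\) with \(m\neq4\), and it is \(\mathbb{H}P^{m-1}\) for \(\syp(m)\) with \(m\geq3\). We show that, up to an automorphism, every \(M\) of positive dimension satisfies \(M\sim Y\times\R^k\). By Lemma \ref{LemFrame} we may take \(\lieh\) maximal. If \(\dim M=\dim Y\) we are done. If \(\dim M>\dim Y\) and \(H\) is not transitive on \(Y\), we apply Corollary \ref{CorMax}.

By Onishchik's classification \cite{Oni62}, a maximal subalgebra which is transitive on \(Y\) is one of
\[
\lieu(m)\subset\so(2m),\qquad \syp(m)+\syp(1)\subset\so(4m),\qquad \syp(m)\subset\su(2m),
\]
\[
G_2\subset\so(7),\qquad \spin(7)\subset\so(8),\qquad \spin(9)\subset\so(16).
\]
In \(\so(8)\), triality turns the subalgebras of this list into reducible ones, which have been dealt with. For \(\so(m)\) with \(m\geq10\), and for \(\su(2m)\) with \(m\geq4\), let \(Y'\) be the Grassmannian of oriented real, respectively complex, \(2\)-planes. Its isotropy algebra is maximal and has larger dimension than \(\lieh\). The group \(H\) is not transitive on \(Y'\). In the orthogonal cases it preserves the set of planes lying in a complex, quaternionic or octonionic line, and in the unitary case the set of isotropic planes. The isotropy group of \(Y'\) is not transitive on \(Y\). Two applications of Corollary \ref{CorMax} give \(M\sim Y'\times\R^{k'}\sim Y\times\R^k\).
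\end{proof}

For the three excluded groups the proof leaves undecided only the maximal subalgebras \(\lieu(3)\subset\so(6)\), \(G_2\subset\so(7)\) and \(\syp(3)\subset\su(6)\).

\section{A Lax pair for generic curves}\label{secLax}
Let \(S=U/K\) be a symmetric space of dimension \(n\geq2\), with \(\lieu=\liek+\liep\). Fix a nondegenerate invariant form \(\langle\cdot,\cdot\rangle\) on \(\lieu\) for which \(\liek\perp\liep\) and which gives the metric on \(\liep\). Let \(\liea\subset\liep\) be a maximal abelian subspace, of dimension \(r\), and let \(\liea_+\) be an open Weyl chamber (with the origin removed if \(S\) is flat). Let \(\liem\) be the centralizer of \(\liea\) in \(\liek\), and \(\liek'\) its orthogonal complement in \(\liek\), of dimension \(n-r\). For \(a\in\liea_+\) the operator \(\ad a\) has kernel \(\liem+\liea\) and is invertible on \(\lieu'=(\liem+\liea)^\perp\).

A frame along a curve \(\gamma\) is a lift \(g(s)\in U\), and its Cartan matrix is \(A=g^{-1}g'\). A generic curve has a frame with
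\[
A=q+a,\qquad q(s)\in\liek,\quad a(s)\in\liea_+ .
\]
By a further gauge transformation in \(\exp\liem\) we can arrange \(q\in\liek'\). This is the \emph{natural frame}, and \((a,q)\) are the \emph{natural curvatures}. In the arclength parameter \(\|a\|=1\). The natural curvatures are then \(n-1\) arbitrary functions, and they determine the curve up to a motion.

For the moment we allow any \(q\in\liek\). Put
\[
L=q+\lambda a .
\]
As in \cite{DS85}, there are unique series \(W=\sum_{i\geq1}W_i\lambda^{-i}\) with values in \(\lieu'\), and \(Z=\sum_{i\geq-1}Z_i\lambda^{-i}\) with values in \(\liem+\liea\), such that
\begin{equation}\label{diag}
D+L=e^{\ad W}(D+Z),\qquad Z_{-1}=a .
\end{equation}
They are found recursively by inverting \(\ad a\), and it does not matter that \(a\) depends on \(s\). The coefficient \(W_i\) has order at most \(i-1\) in \((a,q)\). Fix a constant \(b\in\liea_+\) and put
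\[
R=e^{\ad W}b=\sum_{i\geq0}R_i\lambda^{-i},\qquad H_j=\int\langle b,Z_{2j-1}\rangle\,ds\quad(j\geq0).
\]
Since \([D+Z,b]=0\), we have
\begin{equation}\label{rec}
R_0=b,\qquad R_i'+[q,R_i]+[a,R_{i+1}]=0 .
\end{equation}
The involution of \(\lieu\), combined with \(\lambda\mapsto-\lambda\), fixes \(L\) and hence \(W\). So \(R_i\in\liep\) for even \(i\), and \(R_i\in\liek\) for odd \(i\). Uniqueness also shows that \(R\) does not depend on the parametrization, that it is covariant under gauge transformations centralizing \(\liea\), and that \(\langle b,Z\rangle\) is invariant under them.

We regard \(H_j\), and any functional of \(a\), as a functional of \(A=A_\liek+A_\liep\) whose density is invariant under all gauge transformations with values in \(K\). For such a functional \(F\), write the variational derivative as \(\nabla F=\nabla_\liek F+\nabla_\liep F\). Let \(X_F\) be the invariant curve flow \(\gamma_t=g\,\nabla_\liep F\), and put
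\begin{align*}
\{F,G\}_0&=\int\langle\nabla_\liep F,[A_\liep,\nabla_\liek G]\rangle\,ds,\\
\{F,G\}_1&=\int\langle\nabla_\liep F,(D+\ad A_\liek)\nabla_\liep G\rangle\,ds .
\end{align*}
By Proposition \ref{PropPoisson} of Appendix \ref{AppPoisson}, these are compatible Poisson brackets, and \(X_F\) commutes with \(X_G\) when both brackets vanish. Moreover the \(H_j\) are in involution with each other and with every functional of \(a\) alone.

The flows of the \(H_j\) leave \(a\) fixed. To move \(a\) we use the construction a second time. If \(r\geq2\), regard the Euclidean space \(\liea\) as the tangent space of a sphere, so that \(\so(r+1)=\so(r)+\liea\). Denote the corresponding objects by hats, with \(\|\hat b\|=1\). Define
\[
E_j[a]=\hat H_j\big|_{\hat A=a},\qquad f_j=\frac{\delta E_j}{\delta a}\in\liea .
\]
If \(r=1\), put \(E_j=0\) and \(f_j=0\).

\begin{theorem}\label{ThLax}
The flows
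\begin{equation}\label{flows}
\gamma_{t_j}=g\,(R_0+R_2+\dots+R_{2j}+f_j),\qquad j=1,2,\dots,
\end{equation}
of generic curves in \(S\) are invariant and geometric, and they preserve arclength. They have the following properties.
\begin{enumerate}
\item They commute. They are Hamiltonian for \(\{\,,\}_0+\{\,,\}_1\), with Hamiltonians \(H_0+\dots+H_j+E_j\), which are in involution for both brackets.
\item The natural curvatures evolve by the Lax equation
\[
[D+L,\ D_{t_j}+B_j]=0,\qquad B_j=\sum_{i=0}^{2j+1}\lambda^{2j+1-i}R_i+\lambda f_j+w_j ,
\]
where \(w_j=(\ad a)^{-1}[f_j,q]\).
\item In the arclength parameter this is a quasilinear system of order \(2j+1\) for the \(n-1\) natural curvatures, and its leading coefficient is invertible.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{PropPoisson} we have \(\nabla_\liep H_i=R_{2i}\) and \(\nabla E_j=f_j\), so (\ref{flows}) is the flow of \(H_0+\dots+H_j+E_j\). Applied to the auxiliary sphere, the same proposition gives
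\[
\{E_i,E_j\}_1=\int\langle f_i,f_j'\rangle\,ds=\{\hat H_i,\hat H_j\}_1\big|_{\hat A=a}=0 .
\]
All the other brackets vanish by the proposition itself. This proves 1.

Next we describe \(f_j\) for \(r\geq2\). Let \(k(s)\in SO(r)\) gauge \(\hat A=a\) to the natural frame, so that \(a=\|a\|\Ad(k)\hat b\) and \(\hat q=k^{-1}k'\). Then \(f_j=\Ad(k)\hat R_{2j}\). Hence \(f_j\), like \(R\), is independent of the parametrization, and the flows are geometric. By (\ref{rec}) we have \(f_j'=-[a,\Ad(k)\hat R_{2j+1}]\) in \(\so(r+1)\), so that
\begin{equation}\label{perp}
\langle f_j',a\rangle=0 .
\end{equation}

At \(\lambda=1\) the \(\liep\)-component of \(B_j\) is the velocity in (\ref{flows}). We may therefore let the frame evolve by \(g_t=gB_j|_{\lambda=1}\). From (\ref{rec}) and the definition of \(w_j\) we obtain, for all \(\lambda\),
\[
B_j'+[L,B_j]=\lambda f_j'+R_{2j+1}'+[q,R_{2j+1}]+w_j'+[q,w_j] .
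\]
The structure equation at \(\lambda=1\) is thus equivalent to the Lax equation for all \(\lambda\), and to
\begin{equation}\label{system}
a_t=f_j',\qquad q_t=R_{2j+1}'+[q,R_{2j+1}]+w_j'+[q,w_j] .
\end{equation}
By (\ref{perp}) arclength is preserved.

We check that the frame stays natural. The first two terms of \(q_t\) add up to \(-[a,R_{2j+2}]\in\liek'\), and \(w_j'\in\liek'\). The operator \(T=(\ad a)^{-1}\ad f_j\) on \(\liek'\) is symmetric and commutes with the skew operator \(\ad\xi\), for \(\xi\in\liem\). Hence \(\langle\xi,[q,w_j]\rangle=\langle[\xi,q],Tq\rangle=0\). This proves 2.

We have \(R_1=(\ad a)^{-1}[b,q]\). Since \(R_i-[W_i,b]\) has order at most \(i-2\), so does the \((\liem+\liea)\)-component of \(R_i\). Induction with (\ref{rec}) gives
\begin{equation}\label{lead}
R_i=(-1)^{i-1}(\ad a)^{-i}(\ad b)\,q^{(i-1)}+\cdots ,
\end{equation}
where the omitted terms have order at most \(i-2\) in \(q\) and at most \(i-1\) in \(a\). On the auxiliary sphere \((\ad\hat b)^2=-1\) on the image of \(\ad\hat b\). For \(\|a\|=1\), formula (\ref{lead}) then gives
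\[
f_j=(-1)^j\Ad(k)[\hat q^{(2j-1)},\hat b]+\cdots=(-1)^ja^{(2j)}+\cdots .
\]
So, up to terms of lower order, (\ref{system}) reads
\[
a_t=(-1)^ja^{(2j+1)},\qquad
q_t=(\ad a)^{-2j-1}(\ad b)\,q^{(2j+1)}+C\,a^{(2j+1)}
\]
for some matrix \(C\). If \(r=1\), then \(a\) is constant and only the second equation remains. The leading coefficient is block triangular, and it is invertible because \(b\in\liea_+\).
\end{proof}

\begin{Remark}
For constant \(a\), the flows of the \(H_j\) belong to the hierarchies of \cite{AF87,TT01,Anc08}. For the unit sphere with \(a=b\) and \(j=1\), system (\ref{system}) is vmKdV up to the sign of \(t\). The term \(\lambda f_j+w_j\) is the Lax matrix of Terng's \(U/K\)-system \cite{Ter97}, evaluated in the variable direction \(f_j\). The first equation of (\ref{system}) says that the curve \(\int a\,ds\) moves in the Euclidean space \(\liea\) by the vmKdV hierarchy.
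\end{Remark}

Pulling Theorem \ref{ThLax} back by the equivalence of Theorem \ref{ThMain}, we obtain the result announced in the introduction.

\begin{corollary}\label{CorMain}
Let \(M\) be a Riemannian homogeneous space of dimension \(n\geq2\) of a group with reductive Lie algebra \(\lieg\). Near each jet in a dense open subset of \(J^\infty(M)\) there is an infinite hierarchy of commuting, \(\lieg\)-invariant, geometric flows
\[
\gamma_{t_j}=V_j(\gamma,\gamma',\gamma'',\dots),\qquad j=1,2,\dots .
\]
They preserve an invariant arclength and are Hamiltonian, with Hamiltonians in involution for two compatible brackets. In terms of \(n-1\) curvatures, which determine the curve up to finitely many constants, the \(j\)-th flow is the system (\ref{system}). It has a Lax pair with spectral parameter, order \(2j+1\) and an invertible leading coefficient.
\end{corollary}

\appendix
\section{Nondegeneracy of the duality}\label{AppGeneric}
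We keep the notation of the proof of Theorem \ref{ThDuality}. We use the classical Wronskian criterion: meromorphic differential functions which are linearly independent over \(\R\) have a Wronskian that does not vanish identically. It applies because \(D\) annihilates only the constants.

\begin{proposition}\label{PropGeneric}
On a dense open subset of \(J^\infty(X\times Y)\), the curve \(\eta\) is defined and conditions (i) and (ii) hold.
\end{proposition}
\begin{proof}
After multiplication by a power of \(\partial_\sigma I\) in case (b), each condition asks that certain analytic functions on the connected manifold \(J^{2d}(X\times Y)\) do not all vanish. It is therefore enough to verify each condition at one jet.

For (ii) we fix the point \(y\), write \(\partial_i=\partial/\partial y_i\), and let \(D\) differentiate only \(x\). Since \(\eta'=D\eta+\sum y_i'\partial_i\eta\), we may replace \(\eta'\) by \(D\eta\).

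\emph{Case (a).} The components of \(d_xI(x,\cdot)\) are linearly independent functions on \(Y\), and \(\Delta\) is their Wronskian. This gives (i). The functions \(\partial_1I,\dots,\partial_eI,DI\) on \(J^1(X)\) are linearly independent, since \(I\) is effective and only the last one depends on \(x'\). The vectors in (ii) consist of their derivatives of orders \(0,\dots,d-1\). As \(e+1\leq d\), this gives (ii).

\emph{Case (b), condition (ii).} Choose \(y\) so that \(d_xI\wedge d_xJ\not\equiv0\) on \(X\). Put \(\delta=(DI)^{-1}D\), \(\eta_j=\delta^jJ\) for all \(j\geq0\), and
\[
\kappa_i=\partial_iJ-\eta_1\,\partial_iI .
\]
If \(\sum v_i\kappa_i=0\) for a constant vector \(v\), then \((\partial_vJ)\,d_xI=(\partial_vI)\,d_xJ\) on \(X\). Hence \(\partial_vI\equiv0\), and \(v=0\). So the \(\kappa_i\) are linearly independent. From \([\partial_i,\delta]=-(\delta\partial_iI)\,\delta\) we get by induction
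\[
\partial_i\eta_j-\eta_{j+1}\,\partial_iI=\delta^j\kappa_i .
\]
The linear forms \(d\eta_j-\eta_{j+1}du\) on \(\R^d\), \(0\leq j\leq d-2\), annihilate the nonzero vector \(D\eta\) and take the values \(\delta^j\kappa_i\) on \(\partial_i\eta\). Since \(e\leq d-1\), the matrix \((\delta^j\kappa_i)\) has generic rank \(e\). This gives (ii).

\emph{Case (b), condition (i).} Choose a point \(x_0\) and an analytic curve \(y(\tau)\) such that \(\nu,\dots,\nu^{(d-1)}\) are independent and \(\nu\wedge\beta\neq0\) near \(\tau=0\). Write
\[
\beta=\sum_{i=0}^{p}c_i(\tau)\,\nu^{(i)},\qquad c_p\not\equiv0,\quad 1\leq p\leq d-1 .
\]
After a small shift of \(\tau\) we have \(c_p(0)\neq0\). Put \(m=d-1-p\), and take \(\mu=\Lambda\tau^m\) with \(\Lambda\) constant. At \(\tau=0\) and modulo \(\nu\),
\begin{align*}
\alpha^{(i)}&\equiv c_p\,\nu^{(p+i)}+\mbox{lower derivatives of }\nu, && 0\leq i\leq m,\\
\alpha^{(i)}&\equiv\beta^{(i)}-\Lambda\,\frac{i!}{(i-m)!}\,\nu^{(i-m)}, && m<i\leq d-2 .
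\end{align*}
The first line supplies \(\nu^{(p)},\dots,\nu^{(d-1)}\), and the terms with \(\Lambda\) in the second line supply \(\nu',\dots,\nu^{(p-1)}\). So the coefficient of \(\Lambda^{p-1}\) in the second determinant of (\ref{Delta}) is nonzero. Fix \(\Lambda\) with \(\Delta\neq0\).

It remains to find a curve \(x\) which produces this \(\mu\). Define a curve \(\eta\) by
\[
u(\tau)=I(x_0,y(\tau))+\tau,\qquad
P_\tau(v)=J(x_0,y(\tau))+\mu(\tau)\bigl(v-I(x_0,y(\tau))\bigr).
\]
This is allowed because \(d-2\geq1\). The point \(x_0\) solves (\ref{invb}) at \(\tau=0\), and the Jacobian there is \(\Delta\neq0\). Hence (\ref{invb}) has a solution \(x(\tau)\) with \(x(0)=x_0\). Differentiating its first equation gives \(\partial_\sigma I=1\) at the origin. Therefore \(\eta\) is the curve attached to \((x,y)\), and (i) holds for this pair.
\end{proof}

\section{Maximal subalgebras}\label{AppDynkin}
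A subalgebra is called symmetric if it is the fixed point set of an involution.

\begin{proposition}\label{PropDynkin}
Let \(\lieg\) be a compact simple Lie algebra with \(N\) positive roots, and let \(\lieh\) be a maximal subalgebra with \(\dim\lieh\geq N\). Then \(\lieh\) is symmetric, or the pair is \(\su(3)\subset G_2\) or \(G_2\subset\so(7)\).
\end{proposition}
\begin{proof}
For exceptional \(\lieg\), the nonsymmetric maximal subalgebras have the following types \cite{BdS49,Dyn52a}. The last column gives the largest of their dimensions.
\[
\begin{array}{c|c|l|c}
\lieg&N&\lieh&\\ \hline
G_2&6&A_2,\ A_1&8\\
F_4&24&G_2A_1,\ A_2A_2,\ A_1&17\\
E_6&36&A_2A_2A_2,\ G_2A_2,\ G_2,\ A_2&24\\
E_7&63&F_4A_1,\ A_5A_2,\ G_2C_3,\ G_2A_1,\ A_2,\ A_1A_1,\ A_1&55\\
E_8&120&E_6A_2,\ A_8,\ G_2F_4,\ A_4A_4,\ A_2A_1,\ B_2,\ A_1&86
\end{array}
\]
Only \(A_2\subset G_2\) has dimension at least \(N\).

Let \(\lieg\) be \(\su(m)\), \(\so(m)\) or \(\syp(m/2)\), acting on \(\C^m\). Then \(N\geq m(m-2)/4\), and \(N=m(m-1)/2\) for \(\su(m)\). By \cite{Dyn52b}, a maximal subalgebra is of one of three kinds. It is reducible on \(\C^m\), in which case it is symmetric; or it is a sum of two classical algebras acting irreducibly on \(\C^p\otimes\C^q\), with \(2\leq p\leq q\); or it is simple and irreducible.

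Consider a tensor product. In \(\su(pq)\) its dimension \(p^2+q^2-2\) is less than \(N\) unless \(p=q=2\), which is the symmetric pair \(\so(4)\subset\su(4)\). In the other cases \(\dim\lieh\leq\frac12p(p+1)+\frac12q(q+1)\). This is less than \(pq(pq-2)/4\) unless \(p=2\) and \(q\leq4\). There remain
\[
\syp(1)+\so(3)\subset\syp(3),\quad \syp(1)+\so(4)\subset\syp(4),\quad \syp(1)+\syp(2)\subset\so(8).
\]
The first two have \(\dim\lieh=6<9\) and \(\dim\lieh=9<16\). The third is symmetric by triality.

Finally let \(\lieh\) be simple and irreducible. If it is \(\so(m)\) or \(\syp(m/2)\) in \(\su(m)\), it is symmetric. Otherwise \(\C^m\) is not a defining representation of a classical algebra, and \(m\) is at least the following value:
\[
\begin{array}{c|cccccccc}
\lieh&A_1&A_2&A_3&A_l\ (l\geq4)&B_2&C_l\ (l\geq3)&D_4\\ \hline
m&4&6&10&l(l+1)/2&10&2l^2-l-1&28
\end{array}
\]
\[
\begin{array}{c|ccccccc}
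\lieh&B_l\ (l\geq3)&D_l\ (l\geq5)&G_2&F_4&E_6&E_7&E_8\\ \hline
m&\min(2^l,\dim\lieh)&\min(2^{l-1},\dim\lieh)&7&26&27&56&248
\end{array}
\]
The inequality \(\dim\lieh\geq m(m-2)/4\) leaves
\[
(\lieh,m)=(A_1,4),\ (A_2,6),\ (A_4,10),\ (B_3,8),\ (G_2,7).
\]
In the first three cases \(\lieg\) is \(\syp(2)\), \(\su(6)\), \(\su(10)\), and \(N=4,15,45\) exceeds \(\dim\lieh=3,8,24\). The fourth is \(\spin(7)\subset\so(8)\), which is symmetric by triality. The fifth is \(G_2\subset\so(7)\).
\end{proof}

\section{Hamiltonian structures}\label{AppPoisson}
We keep the notation of section \ref{secLax}. The bracket \(\{\,,\}_0+\{\,,\}_1\) is the reduction of the Kac--Moody bracket used in \cite{Mar10}, and the arguments below follow \cite{DS85,Mag78}. We include them because \(a\) is not constant here.

\begin{proposition}\label{PropPoisson}
For gauge invariant functionals the following hold.
\begin{enumerate}
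\item The brackets \(\{\,,\}_0\) and \(\{\,,\}_1\) are compatible Poisson brackets, and \([X_G,X_F]=X_{\{F,G\}_0+\{F,G\}_1}\).
\item \(\nabla H_j=R_{2j-1}+R_{2j}\), with \(R_{-1}=0\), and \(\{F,H_j\}_1=-\{F,H_{j+1}\}_0\) for all \(F\).
\item If \(E\) depends only on \(a\), then \(\nabla E=\delta E/\delta a\) and \(E\) is a Casimir of \(\{\,,\}_0\). For two such functionals, \(\{E,\tilde E\}_1=\int\langle\nabla E,D\nabla\tilde E\rangle\,ds\).
\item The \(H_j\) are in involution with each other and with every such \(E\), for both brackets.
\end{enumerate}
The gradients in 2 and 3 are taken in a frame with \(A_\liep=a\).
\end{proposition}
\begin{proof}
Gauge invariance of \(G\) gives
\begin{equation}\label{noether}
(D+\ad A_\liek)\nabla_\liek G+[A_\liep,\nabla_\liep G]=0 .
\end{equation}
For \(\lambda\neq0\) use \(L=A_\liek+\lambda A_\liep\) as the field. The gradient becomes \(\nabla^\lambda=\nabla_\liek+\lambda^{-1}\nabla_\liep\). By (\ref{noether}) the Kac--Moody bracket is
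\[
\int\langle\nabla^\lambda F,(D+\ad L)\nabla^\lambda G\rangle\,ds=\{F,G\}_0+\lambda^{-2}\{F,G\}_1 .
\]
It is a Poisson bracket for every \(\lambda\), which proves compatibility.

Lift \(X_F\) to frames by \(g_t=g\nabla F\). Then \(A_t=(D+\ad A)\nabla F\), so \(X_GF=\{F,G\}_0+\{F,G\}_1\), and
\[
[X_G,X_F]\,g=g\bigl([\nabla G,\nabla F]+X_G\nabla F-X_F\nabla G\bigr).
\]
Since second variations are symmetric, the expression in parentheses is the gradient of \(\int\langle\nabla F,(D+\ad A)\nabla G\rangle\,ds\). This proves 1.

Varying (\ref{diag}) gives \(\delta L=e^{\ad W}\delta Z-\vartheta'-[L,\vartheta]\) for a series \(\vartheta\), which also absorbs the gauge transformation that returns \(A_\liep\) to \(\liea\). Since \(R'+[L,R]=0\), it follows that
\[
\delta\int\langle b,Z\rangle\,ds=\int\langle R,\ \delta A_\liek+\lambda\,\delta A_\liep\rangle\,ds .
\]
The coefficient of \(\lambda^{1-2j}\) gives \(\nabla H_j\). The relation in 2 is then (\ref{rec}) for \(i=2j\).

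The \(K\)-orbit of \(a\) has normal space \(\liea\), so \(\delta a\) is the orthogonal projection of \(\delta A_\liep\) on \(\liea\). Hence \(\nabla E=\delta E/\delta a\) and \(\nabla_\liek E=0\), so that \(\{F,E\}_0=0\) for all \(F\). Since \([\liek,\liea]\perp\liea\), the rest of 3 follows.

By 2 and 3, \(\{E,H_j\}_1=-\{E,H_{j+1}\}_0=0\). By 2 and skew-symmetry,
\[
\{H_i,H_j\}_1=\{H_{j+1},H_i\}_0=\{H_{i-1},H_{j+1}\}_1\qquad(i\geq1).
\]
Iterating for \(i>j\) gives \(\{H_i,H_j\}_1=\{H_j,H_i\}_1\), so both vanish. Then \(\{H_i,H_{j+1}\}_0=0\) by 2, and \(H_0=\int\langle b,a\rangle\,ds\) is a Casimir of \(\{\,,\}_0\) by 3.
\end{proof}

\end{document}
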